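# The lifetime of figure-8 structures at pitchfork and period-doubling bifurcations in 3D Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of three-dimensional (3D) galactic potentials show that orbits started near a periodic orbit which has just become simple unstable draw a sticky figure-8 in the 4D surface of section. We prove that this happens at every supercritical pitchfork or period-doubling bifurcation with nonzero transverse twist and no strong resonance, and we determine how long the structure lasts. If $\lambda$ is the Lyapunov exponent of the parent orbit, every orbit started on a thin figure-8 ribbon stays close to it for $\exp\big(c\sqrt{\lambda^{-1}\ln(1/\lambda)}\big)$ iterates. No Diophantine condition is needed. For every irrational transverse frequency we construct a family in which this bound is attained, up to the constant $c$. For rational frequencies the structure lasts much longer.

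*Keywords:* galactic dynamics; 4D surfaces of section; pitchfork bifurcation; period-doubling bifurcation; stickiness; Arnold diffusion.

## 1. Introduction

This paper concerns the phase space near a periodic orbit (PO) of a 3D Hamiltonian system, just after a pitchfork or period-doubling bifurcation has made the PO simple unstable.

The 4D Poincaré surface of section (PSS) near such orbits has been explored with the color and rotation method [Patsis & Zachilas, 1994; Katsanikas & Patsis, 2011; Katsanikas et al., 2013] and with phase space slices [Onken et al., 2016]. Moges et al. [2024] followed the x1 family of a Ferrers bar through two pitchfork and two period-doubling bifurcations. They found that perturbations of the unstable parent draw a smoothly colored figure-8 around the tori of the new stable POs, and that the consequents may eventually disperse. Their evidence is numerical and gives no law for the time of dispersal.

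In a 2D section, invariant curves would trap a figure-8 forever. In a 4D section invariant tori do not separate the space. The figure-8 is also a separatrix, where the action–angle variables of Nekhoroshev theory break down.

Rigorous work has treated neighboring questions. Broer et al. [2005] proved that bifurcations of normally parabolic tori persist on Cantor sets, and Litvak-Hinenzon & Rom-Kedar [2002] studied instabilities at resonant parabolic tori. Gelfreich & Lerman [2014] and Jézéquel et al. [2016] treated the analogous bifurcation of an equilibrium, which has only one fast frequency. Here there are two, the return frequency and the transverse one. The closest available tool is averaging under fast quasi-periodic forcing [Simó, 1994]. It gives a time $\exp(c\lambda^{-1/(\tau+1)})$ when the frequency ratio is Diophantine with exponent $\tau\ge1$. This deteriorates as $\tau$ grows, and it does not cover Liouville or rational ratios.

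We remove the arithmetic condition, improve the time even for $\tau=1$, and show that the new time is optimal. Put

$$L=\ln(1/\lambda),\qquad \Lambda=\sqrt{L/\lambda}.$$

Theorem 1 shows that the figure-8 survives for $e^{c\Lambda}$ iterates. Theorem 2 shows that, for every irrational transverse frequency, orbits can escape from it within $e^{C\Lambda}$ iterates.

Several ideas are borrowed. The averaging scheme is that of Neishtadt [1984] and Pöschel [1993]. Dirichlet's theorem and energy conservation at a resonance were used for convex systems by Lochak [1992], Bounemoura & Marco [2011] and Zhang & Zhang [2017]. Our escaping orbits follow the mechanism of Arnold [1964], for which Bessi [1996] and Berti & Bolle [2001] estimated times. The role of continued fraction convergents comes from Delshams et al. [1997]. The main new step is a pair of barriers beside the separatrix, which confine the transverse action at a resonance of any order $n\ge5$.

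Section 2 describes the class of systems and Sec. 3 the tools. Section 4 states and proves the theorems, and Sec. 5 discusses them. The averaging lemma is proved in Appendix A.

## 2. The 3D Hamiltonian model

A PO of any multiplicity is a fixed point of an iterate of the return map to the PSS. Moving this point to the origin gives real symplectic maps $F_\varepsilon$ of a neighborhood of $0\in\mathbb R^4$, where $\varepsilon$ measures the energy from its bifurcation value. We make three assumptions.

**(H1)** The maps $F_\varepsilon$ are holomorphic on a fixed complex ball and $C^\infty$ in $\varepsilon$. The matrix $DF_0(0)$ has a double multiplier $\pm1$ with a nontrivial Jordan block, and the trace of this block crosses $\pm2$ with nonzero speed. For $+1$ (pitchfork), $F_\varepsilon$ commutes with a linear symplectic involution equal to $-1$ on the critical plane, and we put $G=F_\varepsilon$. For $-1$ (period doubling), we put $G=F_\varepsilon^2$.

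**(H2)** At $\varepsilon=0$ the other multipliers of $G$ are $e^{\pm2\pi i\omega_0}$, with $k\omega_0\notin\mathbb Z$ for $k=1,2,3,4$.

The Ferrers potential is analytic on each side of the surface of the bar, and each piece continues analytically across that surface. The analyticity in (H1) therefore holds for any PO that crosses the surface transversally or avoids it.

**Lemma 1.** *Replace $G$ by $G^{-1}$ if necessary and reparametrize $\varepsilon$. There are symplectic coordinates $(q,p,u,v)$, smooth in $\varepsilon$, in which $G$ is the time-one map of a 1-periodic Hamiltonian*

$$H=2\pi\omega I+\tfrac12p^2-\tfrac12\varepsilon q^2+Z_4(q,p,I)+O_5,\qquad I=\tfrac12(u^2+v^2).\tag{1}$$

*Here $\omega=\omega_0+O(\varepsilon)$, $Z_4$ is quartic, and $O_5$ denotes terms of degree at least five. The function $H$ is holomorphic on a fixed ball and smooth in $t$.*

*Proof.* The critical block of $DG(0)$ has a real logarithm. Completing the square in its quadratic Hamiltonian gives the quadratic part $H_2$ of (1).

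Let $\varphi$ be the angle conjugate to $I$. The quadratic terms of $F_\varepsilon$ are generated by a cubic Hamiltonian. By (H2), its terms containing $e^{ik\varphi}$ with $k\ne0$ are nonresonant. Its terms with $k=0$ are odd in $(q,p)$, so they vanish by symmetry for a pitchfork and are nonresonant for a period doubling. A symplectic change thus removes all quadratic terms.

Write $G=\Phi^1_{H_2}\circ\Psi$. Let $\zeta(t)$ go smoothly from 0 to 1 and be constant near $t=0$ and $t=1$. The symplectic isotopy $\Phi^t_{H_2}\circ\Psi_t$, with $\Psi_t(x)=\Psi(\zeta(t)x)/\zeta(t)$, has a periodic Hamiltonian $H_2+O_4$. On quartic terms containing $e^{i(k\varphi-2\pi mt)}$, the operator $\partial_t+\{\cdot,H_2\}$ at $\varepsilon=0$ has the single eigenvalue $2\pi i(k\omega_0-m)$. By (H2), all such terms with $(k,m)\ne(0,0)$ can be removed. ∎

At $\varepsilon=0$ and $p=0$, write $Z_4=\frac a4q^4+\frac b2q^2I+\frac\alpha2I^2$.

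**(H3)** The bifurcation is supercritical, $a>0$, and the transverse twist is nonzero, $\alpha\ne0$.

A dilation makes $a=1$. On the unstable side put $\varepsilon=\lambda^2$ and

$$q=\lambda Q,\qquad p=\lambda^2P,\qquad (u,v)=\lambda(U,V),\qquad I=\lambda^2J.$$

With the brackets $\{Q,P\}=1$ and $\{\varphi,J\}=\lambda$, the Hamiltonian becomes

$$\frac{2\pi\omega J}{\lambda}+\lambda\Big(K+\frac\alpha2J^2\Big)+R,\qquad K=\frac{P^2}2-\beta\frac{Q^2}2+\frac{Q^4}4,\quad \beta=1-bJ,\tag{2}$$

where $R=O(\lambda^2)$. For fixed $J$ with $\beta>0$, the curve $K=0$ is a figure-8. Its product with a circle $J=\mathrm{const}$ is the *ribbon*. The parent PO is at the origin, and the bifurcated POs are near $(Q,P,J)=(\pm1,0,0)$.

Below, $c$ and $C$ denote positive constants independent of $\lambda$ and of the orbit, and $\lambda$ is small.

## 3. Analytical techniques

### 3.1. Averaging

Let $(y,\varphi)$ be an action–angle pair with $\{\varphi,y\}=\Gamma$, possibly written in Cartesian form and possibly accompanied by another canonical pair. Let $D_s$, $0\le s\le1$, be a product of complex discs and strips, invariant under real shifts of $\varphi$, whose radii grow linearly with $s$. We measure each coordinate in units of the growth rate of its radius.

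Let $f$ be holomorphic on $D_s$, and continuous and 1-periodic in $t$. Denote by $f_k$ its part proportional to $e^{ik\varphi}$, and put

$$\|f\|_s=\sum_ke^{\sigma|k|}\sup_{D_s\times\mathbb R}|f_k|.$$

Cauchy's estimates give a number $B$, depending on the growth rates and on $\Gamma$, such that

$$\|\{f,g\}\|_{s''}\le\frac{B\,\|f\|_s\|g\|_{s'}}{(s-s'')(s'-s'')}.\tag{3}$$

Fix $\varpi\in\mathbb R$, $0<\gamma\le\frac12$ and $1\le N\le\infty$. Call a mode $e^{i(k\varphi-2\pi mt)}$ *resonant* if $|k|\le N$ and $|k\varpi-m|<\gamma$. Let $f_{\rm res}$ be the sum of the resonant modes of $f$.

**Lemma 2.** *Suppose that $\|f\|_1\le\eta$ and that $\vartheta=B\eta/\gamma$ is smaller than an absolute constant. Then there is a real 1-periodic symplectic change $D_{1/4}\to D_1$, moving each coordinate by $O(\vartheta)$, which takes $2\pi\varpi y/\Gamma+f$ to $2\pi\varpi y/\Gamma+Z+f_*$. The function $Z$ contains only resonant modes, and*

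$$\|Z-f_{\rm res}\|_{1/4}\le C\vartheta\eta,\qquad \sup_{D_{1/4}}|f_*|\le C\eta\,(e^{-c/\vartheta}+e^{-\sigma N}).$$

### 3.2. Level curves near the figure-8

For small $g\neq0$, the level $K=g$ is one closed curve if $g>0$ and two if $g<0$. By scaling, each encloses an area $\beta^{3/2}\mathcal A(g/\beta^2)$. The derivative $\mathcal A'$ is the period of the Duffing oscillator, a complete elliptic integral. Its classical expansion as $z\to0$ gives

$$\mathcal A'(z)=j\ln\frac1{|z|}+O(1),\qquad \mathcal A''(z)=-\frac jz\,(1+o(1)),\tag{4}$$

with $j=2$ for $z>0$ and $j=1$ for $z<0$.

Introduce canonical polar coordinates $Q=Q_c+\sqrt{2\rho}\sin\theta$ and $P=\sqrt{2\rho}\cos\theta$. For $g>0$ take $Q_c=0$, so that $2\rho\,\partial_\rho K=2K+Q^4/2$. For the right curve with $g<0$ take $Q_c=\sqrt\beta$, so that

$$2\rho\,\partial_\rho K=Q(Q+\sqrt\beta)(Q-\sqrt\beta)^2+P^2,\qquad Q\ge\sqrt{2|g|/\beta}.$$

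The left curve is symmetric. Each curve is therefore a graph over $\theta$, on which

$$\rho\ge c|g|,\qquad \partial_\rho K\ge c|g|.\tag{5}$$

## 4. Results

### 4.1. The lifetime of the figure-8

**Theorem 1.** *Assume (H1)–(H3). Fix $J_{\max}>0$ with $bJ_{\max}<1$, fix $0<\kappa\le1/200$, and put $\delta=\lambda^\kappa$. There is $c_1>0$ such that, for all small $\lambda>0$, every orbit of $G$ that starts with $|K|\le\delta^8$ and $J\le J_{\max}$ satisfies*

$$|K(t)|\le\delta,\qquad |J(t)-J(0)|\le4\delta\qquad\text{for }|t|\le e^{c_1\Lambda}.\tag{6}$$

*If $\omega_0$ is rational, the same inequalities hold for $|t|\le\exp(\lambda^{-1+32\kappa})$.*

The initial conditions include all points within distance $\lambda^3$ of the parent PO in the coordinates of Lemma 1.

**Theorem 2.** *Let $\omega_0$ be any irrational number and let $M\ge3$. There are a pitchfork family and a period-doubling family, both satisfying (H1)–(H3), with the following property. For a sequence of values $\lambda\to0$, some orbit starts within distance $\lambda^M$ of the parent PO and reaches $J\ge c/\lambda$ in at most $e^{C\Lambda}$ iterates.*

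The orbit of Theorem 2 ends at a distance of order at least $\sqrt\lambda$ from the PO, whereas the ribbon has diameter $O(\lambda)$. Theorem 1 is proved in Secs. 4.2 and 4.3, and Theorem 2 in Sec. 4.4.

### 4.2. Reduction to a single resonance

Apply Lemma 2 to (2), with $y=J$, $\Gamma=\lambda$ and $\varpi=\omega$. Take for $D_s$ the polydisc of radius $R_0+s$ in $(Q,P,\sqrt Je^{i\varphi},\sqrt Je^{-i\varphi})$, where $R_0$ is a large constant. Then we may take $B=4$. Choose $e^\sigma=\lambda^{-1/10}$.

A term of degree $j$ in (1) has harmonics $|k|\le j$. The terms $O_5$ therefore contribute at most

$$\lambda^{-3}\sum_{j\ge5}(2j+1)(C\lambda^{9/10})^j=O(\lambda^{3/2})$$

to $\|R\|_1$. The rest of $R$ comes from $Z_4$, has $k=0$, and is $O(\lambda^2)$. Hence $\eta=O(\lambda)$.

*If $\omega_0$ is irrational*, take $N=\lfloor(\lambda L)^{-1/2}\rfloor$ and $\gamma=1/(2N)$. Let $(n,m)$ minimize $|n\omega-m|$ over $1\le n\le N$, with $n$ least. The minimum is at most $1/N$ by Dirichlet's theorem, and $n\to\infty$ as $\lambda\to0$. Two resonant pairs satisfy $|k'm''-k''m'|<2N\gamma=1$, so they are proportional. Thus all resonant pairs are multiples of $(n,m)$. Since $\vartheta=O(1/\Lambda)$ and $\sigma N\ge c\Lambda$, the remainder is at most $\xi:=e^{-c\Lambda}$.

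*If $\omega_0=m/n$ in lowest terms*, take $N=\lfloor1/\lambda\rfloor$ and $\gamma=1/(2n)$. Since $\omega-\omega_0=O(\lambda^2)$, all resonant pairs are again multiples of $(n,m)$. The remainder is at most $e^{-c/\lambda}$, which is smaller than $\xi:=\exp(-c\lambda^{31\kappa-1})$.

In both cases the change of variables is $O(\lambda^{1/2})$-close to the identity. Replace $\varphi$ by $\varphi-2\pi mt/n$. The Hamiltonian becomes $\lambda\mathcal H+f_*$, where $|f_*|\le\xi$ and

$$\mathcal H=\nu J+\frac\alpha2J^2+K+W_0(Q,P,J)+W_1,\qquad \nu=\frac{2\pi(\omega-m/n)}{\lambda^2},\tag{7}$$

is autonomous. The term $W_1$ contains only nonzero harmonics divisible by $n$, so

$$W_0=O(\lambda^{1/2}),\qquad W_1=O(\lambda^{1/2+n/10}).$$

Also $|\nu|\le\lambda^{-2}$, and $\nu=O(1)$ in the rational case.

We work in these variables from now on. Let $h$ and $J_0$ be the initial values of $\mathcal H$ and $J$, and put $g(J)=h-\nu J-\alpha J^2/2$. As long as the orbit stays in $D_0$ and $|t|\le\xi^{-1/4}$, Cauchy's estimates give

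$$|\mathcal H-h|\le\xi^{1/2},\qquad K=g(J)+O(\lambda^{1/2}).\tag{8}$$

In particular $g(J_0)=O(\delta^8)$. It remains to confine $J$.

### 4.3. Barriers beside the separatrix

Let $g_1=g'(J_0)$. In the *steep* situation $|g_1|\ge\delta^2$, put $\ell=\delta^6/|g_1|$. In the *flat* situation $|g_1|<\delta^2$, put $\ell=\delta$. Define

$$y=(J-J_0)/\ell,\qquad \Gamma=\{\varphi,y\}=\lambda/\ell.$$

Then $\ell\le\delta$ and $\lambda\le\Gamma\le\lambda^{-2}$. In the rational case $\Gamma\le C\lambda\delta^{-6}$.

We have $g=O(\delta^8)+g_1\ell y-\alpha\ell^2y^2/2$, so $g=O(\delta^2)$ for $|y|\le3$. For $1\le|y|\le2$:

- in the steep situation, $|g|\asymp\delta^6$ and $|g'|\asymp|g_1|$;
- in the flat situation, $|g|\asymp\delta^2$ and $g'=O(\delta)$.

The lower bound on $|g|$ in the flat situation uses $\alpha\ne0$. Let $2\pi A(y)$ be the area enclosed by one component of $K=g(J)$.

**Lemma 3.** *For $1\le|y|\le2$ we have $|d^2A/dy^2|\ge c\delta^6$.*

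*Proof.* Put $z=g/\beta^2$, and let primes on $g$ and $z$ denote $d/dJ$. Then

$$z'=g'/\beta^2+O(|g|),\qquad z''=-\alpha/\beta^2+O(|g'|+|g|),$$

$$2\pi\frac{d^2A}{dJ^2}=\beta^{3/2}\big(\mathcal A''z'^2+\mathcal A'z''\big)+O(|\mathcal A'z'|)+O(1).$$

In the steep situation, (4) gives $|\mathcal A''z'^2|\asymp g_1^2\delta^{-6}$. This dominates the other terms, which are $O((1+|g_1|)\ln(1/\delta))$. In the flat situation, $|\mathcal A'z''|\asymp\ln(1/\delta)$ and the other terms are $O(1)$. Multiplying by $\ell^2$ proves the lemma. ∎

We now build a barrier near $y_*=3/2$. If $J_0\ge3\ell$, the same construction gives one near $y_*=-3/2$. If $J_0<3\ell$, the inequality $J\ge0$ replaces the second barrier.

**Reduction to the energy level.** Use the polar coordinates of Sec. 3.2 for one component $\rho=\rho_*(\theta)$ of $K=g$ at $y=y_*$. By (5), $K$ is holomorphic and bounded for $|\rho-\rho_*|<c\delta^6$, so $\partial^2_\rho K=O(\delta^{-12})$ on half that disc. Consequently, at $y=y_*$, we have $|K-g|\ge c\delta^{24}$ on a circle $|\rho-\rho_*|=c\delta^{18}$.

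Put $r_0=\delta^{25}$. For complex $|y-y_*|\le r_0$, $|\operatorname{Im}\varphi|\le5$ and real $\theta$, the function $\mathcal H-h$ differs from this $K-g$ by $O(\delta^{25})$. By Rouché's theorem, $\mathcal H=h$ has a unique root $\rho=\hat\rho(y,\varphi,\theta)$ inside the circle. It is bounded and holomorphic in $(y,\varphi)$, and $|\partial_\rho\mathcal H|\ge c\delta^6$ near it.

Let $\rho_0(y,\theta)$ be the root obtained when $W_1$ is dropped, and let $A_0(y)$ be its average over $\theta$. Dropping $W_0$ as well gives a root whose average is $A(y)$. Hence

$$\hat\rho-\rho_0=O(\delta^{-6}\lambda^{1/2+n/10}),\qquad A_0-A=O(\delta^{-6}\lambda^{1/2}).\tag{9}$$

Since $62\kappa<1/2$, Lemma 3 and Cauchy's estimates give

$$c\delta^6\le|A_0''(y)|\le C\delta^{-50}\qquad\text{for real }|y-y_*|\le r_0/2.\tag{10}$$

The upper bound also holds for complex $y$ in this disc.

Consider the true orbit while $|y-y_*|\le r_0$. By (5) and (8), it lies within $O(\delta^{19})$, in the variable $\rho$, of one component. It follows that $\rho=\hat\rho+O(\delta^{-6}\xi^{1/2})$ and $0<\dot\theta\le1$. With $\theta$ as time,

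$$\frac{dy}{d\theta}=\Gamma\,\partial_\varphi\hat\rho+O(\lambda^{-C}\xi^{1/2}),\qquad \frac{d\varphi}{d\theta}=-\Gamma\,\partial_y\hat\rho+O(\lambda^{-C}\xi^{1/2}).\tag{11}$$

Up to the error terms, this is a 1-periodic Hamiltonian system with time $\theta/2\pi$ and Hamiltonian $-2\pi\hat\rho$.

We apply Lemma 2 to it with $\sigma=1$ and

$$D_s=\{|y-y_1|<(1+s)r,\ |\operatorname{Im}\varphi|<1+s\},\qquad B=2\Gamma/r.$$

All changes of variables below, and their inverses, have first derivatives $O(\lambda^{-C})$. The errors in (11) therefore keep their form.

#### 4.3.1. Case 1: irrational frequency

Replace $\varphi$ by $\varphi+\Gamma\,\partial_y\int_0^\theta(\rho_0-A_0)\,d\theta'$. The Hamiltonian becomes $-2\pi A_0(y)-2\pi(\hat\rho-\rho_0)$.

By (10), on the real interval $|y-y_*|\le r_0/4$ the rotation number $-\Gamma A_0'(y)$ sweeps an interval of length at least $c\lambda\delta^{31}\ge\lambda^2$. Take $N=\lfloor1/\lambda\rfloor$ and $\gamma=\lambda^4$. In an interval of length $\lambda^2$, the numbers $\varpi$ with $|k\varpi-m'|<\gamma$ for some $m'$ and some $1\le k\le N$ have measure at most

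$$\sum_{k\le N}\frac{6\gamma}k<\lambda^2.$$

So we can choose $y_1$ such that $\varpi=-\Gamma A_0'(y_1)$ has no resonant mode except $(0,0)$.

Take $r=\lambda^{10}$. For $|y-y_1|\le2r$, the imaginary part of the shift in $\varphi$ is $O(\Gamma\delta^{-50}r)=o(1)$. Let $f$ be the Hamiltonian minus the affine part of $-2\pi A_0$ at $y_1$. Since $n\to\infty$, (9) and (10) give $\|f\|_1\le\lambda^{19}$. Thus $\vartheta\le2\lambda^3$, and Lemma 2 applies with a remainder at most $e^{-c/\lambda}\le\xi$.

The normal form $Z$ depends only on the new action $\tilde y=y+o(r)$. During a time at most $\xi^{-1/4}$, this action changes by $O(\lambda^{-C}\xi^{1/4})=o(r)$. The orbit cannot cross $[y_1-r,y_1+r]$.

#### 4.3.2. Case 2: rational frequency

Now the pair $(y,\varphi)$ is slow. Take $y_1=y_*$, $r=r_0/2$, $\varpi=0$, $\gamma=1/2$, $N=\infty$ and $f=-2\pi\hat\rho$. Then $\eta=O(1)$ and $\vartheta=O(\lambda\delta^{-31})$. The remainder is at most $\xi$, after decreasing the constant in the definition of $\xi$ if necessary.

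The resonant modes are those independent of $\theta$, so $Z$ is autonomous. During a time at most $\xi^{-1/4}$ it changes by $O(\lambda^{-C}\xi^{1/4})$. On the other hand, (9) and Lemma 2 give

$$Z=-2\pi A(y)+O(\delta^{-6}\lambda^{1/2}+\lambda\delta^{-31})=-2\pi A(y)+o(\delta^{56}).$$

By Lemma 3, the oscillation of $A$ on $[y_1-r,y_1+r]$ is at least $c\delta^6r^2\ge c'\delta^{56}$. Again the orbit cannot cross this interval.

**End of the proof of Theorem 1.** Up to time $\xi^{-1/4}$, the barriers prevent the orbit from reaching $|y|=3$. While $|y|<3$, (8) gives $K=O(\delta^2)$, so the orbit also remains inside $D_0$. Returning to the variables of (2) changes $K$ and $J$ by $O(\lambda^{1/2})$. This proves (6) for $|t|\le\xi^{-1/4}$, and the two values of $\xi$ give the two stated times. ∎

### 4.4. Orbits that leave the ribbon

**The family.** Let $m_1/k_1$ and $m_2/k_2$ be consecutive convergents of $\omega_0$, with $k_1<k_2$. Then

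$$|k_i\omega_0-m_i|\le1/k_2,\qquad k_1m_2-k_2m_1=\pm1.$$

Define a small $\lambda$ by $\lambda L=k_2^{-2}$, so that $\Lambda=k_2L=1/(k_2\lambda)$. Put $\mu=e^{-C_1\Lambda}$, with $C_1$ large and fixed below. Add to

$$2\pi\omega_0I+\tfrac12I^2+\tfrac12p^2-\tfrac12\varepsilon q^2+\tfrac14q^4$$

the term

$$\chi(\varepsilon/\lambda^2)\,\mu q^4f,\qquad f=\sum_{i=1,2}(I/\lambda^2)^{k_i/2}\cos\psi_i,\qquad \psi_i=k_i\varphi-2\pi m_it.$$

Here $\chi$ is a smooth bump supported in $(1/2,2)$ with $\chi(1)=1$. The added term is a polynomial in $(q,p,u,v)$. On any fixed ball it is $O(\mu e^{2\Lambda})$, which is smaller than every power of $\lambda$.

Sum these terms over a subsequence of convergents for which the supports in $\varepsilon$ are disjoint. The time-one maps form a pitchfork family satisfying (H1)–(H3), with $a=\alpha=1$ and $b=0$.

Fix one of the values $\varepsilon=\lambda^2$. In the slow time $\tau=\lambda t$, the equations are

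$$Q''=Q-Q^3(1+4\mu f),\qquad J'=-\lambda\mu Q^4\partial_\varphi f,\qquad \varphi'=\Omega(J)+\lambda\mu Q^4\partial_Jf,\tag{12}$$

with $P=Q'$ and $\Omega(J)=2\pi\omega_0/\lambda+\lambda J$. Moreover $K'=-\mu(Q^4)'f$.

We work in $\lambda^{2M}/4\le J\le4/\lambda$. Write $\tilde O(X)$ for a quantity bounded by $e^{C\Lambda}X$, with $C$ independent of $C_1$. The function $f$ and its derivatives of order at most two are $\tilde O(1)$. The frequencies of the phases $\psi_i$ satisfy

$$w_i=k_i\Omega(J)-2\pi m_i/\lambda=O(\Lambda).$$

**Arcs.** Start at time $\tau_c$ with $Q=0$, $P=P_c=4\sqrt2e^{-d}$, $J=J_c$ and $\varphi=\varphi_c$, where $d\ge1/\mu$. Put $x=\tau-\tau_c$ and $Q_0(x)=\sqrt2\operatorname{sech}x$. For $0\le x\le d+1$, compare

$$Q=P_c\sinh x-\int_0^x\sinh(x-x')\,Q^3(1+4\mu f)\,dx'$$

with

$$Q_0(x-d)=\tfrac12P_ce^x-\int_{-\infty}^x\sinh(x-x')\,Q_0^3(x'-d)\,dx'.$$

Let $E=e^{d-x}\big(Q-Q_0(x-d)+\frac12P_ce^{-x}\big)$. While $|E|\le1$ and $J$ stays in its range, we have $|Q|\le Ce^{x-d}$ and

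$$|E(x)|\le\tilde O(\mu)+C\int_0^xe^{2(x'-d)}|E(x')|\,dx'.$$

Gronwall's inequality gives $E=\tilde O(\mu)$. Differentiating the integral equations and using (12), we obtain

$$|Q-Q_0(x-d)|+|P-Q_0'(x-d)|\le\tilde O(\mu)e^{x-d}+P_c,$$

$$J-J_c=\tilde O(\mu)e^{4(x-d)},\qquad \varphi-\varphi_c-\Omega(J_c)x=\tilde O(\mu).$$

These bounds keep $E$ and $J$ in the assumed ranges for the values of $J_c$ used below.

It follows that $P$ has a simple zero at $x=d+\tilde O(\mu)$. By the same argument backward, it has one at $x=-d+\tilde O(\mu)$. We call the solution between these turning points an *arc*. Its ends depend continuously on the data.

Define the *nominal ends* $Y^\pm=(\tau_c\pm d,\ \varphi_c\pm\Omega(J_c)d)$. They determine $(\tau_c,d,\varphi_c,J_c)$ continuously. Let $f^\pm(x)$ denote $f$ evaluated at $J=J_c$ and $(\tau,\varphi)=Y^\pm+(x,\Omega(J_c)x)$. At the true ends, the estimates above give

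$$\begin{aligned}
(\tau,\varphi)^\pm&=Y^\pm+\tilde O(\mu),\\
K^\pm&=\mp\mu\int_{\mp x>0}(Q_0^4)'f^\pm\,dx+\tilde O(\mu^2),\\
J^\pm&=J_c\mp\lambda\mu\int_{\mp x>0}Q_0^4\,\partial_\varphi f^\pm\,dx+\tilde O(\mu^2).
\end{aligned}\tag{13}$$

**Joining the arcs.** Let $\mathcal T=\lceil\mu^{-2}\rceil$. For consecutive integers $l_0,\dots,l_{j_*}$, define $\bar J_j$ by $\lambda\mathcal T\,\Omega(\bar J_j)=2\pi l_j$. These values are spaced by $2\pi/(\lambda^2\mathcal T)=\tilde O(\mu^2)$. We can therefore arrange that

$$\bar J_0\in[\tfrac12\lambda^{2M},\tfrac23\lambda^{2M}],\qquad \bar J_{j_*}\in[2/\lambda,3/\lambda],\qquad j_*\le\mathcal T.$$

Put $X_j=(\lambda\mathcal Tj,\ 2\pi(l_0+\dots+l_{j-1}))$. At these points both $\psi_i$ lie in $2\pi\mathbb Z$.

Take arcs numbered $0,\dots,j_*$, and reflect every second one by $(Q,P)\mapsto(-Q,-P)$. Prescribe $Y_0^-=X_0$ and $Y_{j_*}^+=X_{j_*+1}$. For $1\le j\le j_*$ prescribe

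$$Y_{j-1}^+=X_j+\mathbf a_j,\qquad Y_j^-=X_j+\mathbf a_j+\mathbf b_j,\qquad |\mathbf a_j|\le\mu^{1/2},\quad|\mathbf b_j|\le\mu^{3/4}.\tag{14}$$

Arc $j$ then has $d\ge1/\mu$ and $J_c=\bar J_j+\tilde O(\mu^2)$.

Let $\Delta_j$ denote a value at the end of arc $j-1$ minus the value at the start of arc $j$. By (13),

$$\Delta_j(\tau,\varphi)=-\mathbf b_j+\tilde O(\mu).$$

The half-line integrals in (13) combine into integrals over $\mathbb R$. Integrating by parts in the one for $K$ gives

$$\Delta_j\begin{pmatrix}K\\J\end{pmatrix}=\mu\sum_{i=1,2}\begin{pmatrix}-w_i\\\lambda k_i\end{pmatrix}\bar J_j^{\,k_i/2}\,\mathcal M(w_i)\sin\psi_i(\mathbf a_j)+\tilde O(\mu^{7/4}),\tag{15}$$

where $w_i$ is evaluated at $\bar J_j$ and

$$\mathcal M(w)=\int_{\mathbb R}Q_0^4\cos(wx)\,dx=\frac{2\pi}3\,\frac{w(w^2+4)}{\sinh(\pi w/2)}>0.$$

Linearizing the sines turns the right side of (15) into $\mu\mathsf M_j\mathbf a_j+\tilde O(\mu^{7/4})$. The matrix $\mathsf M_j$ is a product of three matrices with entries $\tilde O(1)$:

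- the matrix with columns $(-w_i,\lambda k_i)$, of determinant $\pm2\pi$;
- the diagonal matrix with entries $\bar J_j^{\,k_i/2}\mathcal M(w_i)\ge e^{-C\Lambda}$;
- the linear map $\mathbf a\mapsto(\psi_1,\psi_2)$, of determinant $\pm2\pi/\lambda$.

Hence $\mathsf M_j^{-1}=\tilde O(1)$. Consider the continuous map

$$\mathbf a_j\mapsto\mathbf a_j-(\mu\mathsf M_j)^{-1}\Delta_j(K,J),\qquad \mathbf b_j\mapsto\mathbf b_j+\Delta_j(\tau,\varphi).$$

Its components are $\tilde O(\mu^{3/4})$ and $\tilde O(\mu)$, uniformly in $j$. For large $C_1$ it maps the convex set (14) into itself, so it has a fixed point by Brouwer's theorem.

At the fixed point, $\tau$, $\varphi$, $J$ and $K$ match at every junction. There $P=0$ and $|Q|$ is close to $\sqrt2$, so $K$ determines $Q$ as well. The arcs thus form a single solution.

At the integer time nearest the center of the first arc, this solution is within $\lambda^M$ of the PO. At the integer time nearest the center of the last arc, it has $J\ge1/\lambda$. The elapsed time is at most $(j_*+1)\mathcal T\le e^{5C_1\Lambda}$.

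For a period doubling, construct this family with $\omega_0/2$ in place of $\omega_0$, and compose it with $(q,p)\mapsto(-q,-p)$. The square of the new map equals the square of the old one. It has rotation number $\omega_0$ and exponent $2\lambda$, and its scaled variables differ from the old ones by constant factors. This proves Theorem 2. ∎

## 5. Summary and discussion

Near a pitchfork or period-doubling bifurcation of a PO of any multiplicity, the figure-8 structure is exponentially long-lived. In terms of the distance $\Delta E$ from the bifurcation energy, its lifetime is at least

$$\exp\!\big(c\,|\Delta E|^{-1/4}\,\big|\ln|\Delta E|\big|^{1/2}\big).$$

Neither the power nor the logarithm can be improved, for any irrational transverse frequency. Rational frequencies give a longer time.

The theorems account for several observations of Moges et al. [2024].

- **The loops.** By (2) and (6), a consequent that leaves the neighborhood of the saddle follows a loop of the figure-8 around a bifurcated PO and returns. For a period doubling, $F_\varepsilon$ acts on $(Q,P)$ as $-1+O(\lambda)$, so successive consequents alternate between the loops.
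- **The colors.** For the time in (6), $V^2=2J(0)-U^2+O(\delta)$ and $P^2=\beta(J(0))Q^2-Q^4/2+O(\delta)$. When $V$ or $P$ is shown as color, its modulus is determined by the plotted coordinates up to $O(\delta^{1/2})$. Its sign labels two overlapping sheets. This explains why coloring by $|p_z|$ removes the apparent mixing in Appendix A of that paper.
- **The dispersal.** Theorem 2 exhibits one way in which the structure dissolves. The orbit keeps circling the loops while its transverse amplitude grows.

The conditions on the twist and on strong resonances cannot be dropped. With $\omega=m/n$, take the resonant term $I^{n/2}\cos(n\varphi-2\pi mt)$ as the only perturbation of the integrable normal form. On the invariant plane $q=p=0$, the function $\alpha I^2/2+I^{n/2}\cos(n\varphi-2\pi mt)$ is conserved. On its zero level, an action $I\asymp\lambda^2$ doubles in time $O(\lambda^{2-n})$ if $n=3$, if $n=4$ and $|\alpha|<2$, or if $n\ge5$ and $\alpha=0$.

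The results have limits. They are asymptotic as $\lambda\to0$, and the thickness exponent $\kappa$ has not been optimized. Conditions (H2) and (H3) involve only the multipliers and the cubic Taylor polynomial of the return map, but we have not evaluated them for the four bifurcations of the Ferrers model. The families in Theorem 2 are analytic in phase space but only $C^\infty$ in the parameter, and they attain the bound along a sequence of parameter values. We do not claim that the time for rational frequencies is optimal.

## Appendix A. Proof of Lemma 2

Let $\Pi$ keep the resonant modes and all harmonics with $|k|>N$. For each $|k|\le N$ at most one $m$ is resonant, so $\Pi$ has norm at most one. The equation

$$(\partial_t+2\pi\varpi\,\partial_\varphi)\chi=f-\Pi f$$

is solved by dividing each remaining mode by $2\pi i(k\varpi-m)$. Since

$$\sum_{m:\,|k\varpi-m|\ge\gamma}|k\varpi-m|^{-2}\le3\gamma^{-2},$$

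the Cauchy–Schwarz inequality and Parseval's identity give $\|\chi\|_s\le\|f\|_s/\gamma$. The equation itself shows that $\chi$ is $C^1$ in $t$.

Let $\Phi_\chi^x$ be the flow of $\chi$ at frozen $t$. Iterating (3), with a loss $\iota/j$ at each of $j$ steps, gives

$$\|\mathrm{ad}_\chi^jg\|_{s-\iota}\le j!\,\big(e^2B\|\chi\|_s/\iota^2\big)^j\|g\|_s.$$

Hence $\|g\circ\Phi^x_\chi\|_{s-\iota}\le2\|g\|_s$ for $|x|\le1$, provided that $B\|\chi\|_s/\iota^2$ is small.

Suppose the Hamiltonian is $2\pi\varpi y/\Gamma+Z^{(j)}+f^{(j)}$, with $\Pi Z^{(j)}=Z^{(j)}$. Let $\chi_j$ solve the equation above for $f^{(j)}$. By Taylor's formula, the change $\Phi^1_{\chi_j}$ produces $Z^{(j+1)}=Z^{(j)}+\Pi f^{(j)}$ and

$$f^{(j+1)}=\int_0^1\big\{Z^{(j)}+xf^{(j)}+(1-x)\Pi f^{(j)},\ \chi_j\big\}\circ\Phi^x_{\chi_j}\,dx.$$

Start from $Z^{(0)}=0$ and $f^{(0)}=f$. Losing $1/4$ for the bracket and $1/4$ for the flow gives $\|f^{(1)}\|_{1/2}\le32\vartheta\eta$.

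At each later step lose $2\iota$, where $\iota=C_*\vartheta$ and $C_*$ is a large absolute constant. Assume inductively that $\|f^{(i)}\|\le2^{6-i}\vartheta\eta$ for $1\le i\le j$. The part $\Pi f$ of $Z^{(j)}$ is bounded by $\eta$ on $D_1$. The rest of the first argument of the bracket is at most $96\vartheta\eta$ on the current domain. Therefore

$$\|f^{(j+1)}\|\le2\Big(\frac{2\vartheta}\iota+\frac{96\vartheta^2}{\iota^2}\Big)\|f^{(j)}\|\le\tfrac12\|f^{(j)}\|.$$

The smallness condition for the flow holds because $B\|\chi_j\|/\iota^2\le32/C_*^2$.

After $\lfloor1/(8\iota)\rfloor$ such steps the domain still contains $D_{1/4}$, and the remainder is at most $C\eta e^{-c/\vartheta}$. The displacements sum to $O(\vartheta)+O(\vartheta^2/\iota)=O(\vartheta)$. Finally, the harmonics with $|k|>N$ in $Z^{(j)}$ have supremum at most $C\eta e^{-\sigma N}$, and we move them into $f_*$. ∎

## References

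Arnold, V. I. [1964] "Instability of dynamical systems with several degrees of freedom," *Sov. Math. Dokl.* **5**, 581–585.

Berti, M. & Bolle, P. [2001] "Fast Arnold diffusion in three time scale systems," arXiv:math/0103065.

Bessi, U. [1996] "An approach to Arnold's diffusion through the calculus of variations," *Nonlinear Anal.* **26**, 1115–1135.

Bounemoura, A. & Marco, J.-P. [2011] "Improved exponential stability for near-integrable quasi-convex Hamiltonians," *Nonlinearity* **24**, 97–112.

Broer, H. W., Hanßmann, H. & You, J. [2005] "Bifurcations of normally parabolic tori in Hamiltonian systems," *Nonlinearity* **18**, 1735–1769.

Delshams, A., Gelfreich, V., Jorba, À. & Seara, T. M. [1997] "Exponentially small splitting of separatrices under fast quasiperiodic forcing," *Commun. Math. Phys.* **189**, 35–71.

Gelfreich, V. & Lerman, L. [2014] "Separatrix splitting at a Hamiltonian $0^2i\omega$ bifurcation," arXiv:1409.3042.

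Jézéquel, T., Bernard, P. & Lombardi, É. [2016] "Homoclinic orbits with many loops near a $0^2i\omega$ resonant fixed point of Hamiltonian systems," *Discrete Contin. Dyn. Syst.* **36**; arXiv:1401.1509.

Katsanikas, M. & Patsis, P. A. [2011] "The structure of invariant tori in a 3D galactic potential," *Int. J. Bifurcation and Chaos* **21**, 467–496.

Katsanikas, M., Patsis, P. A. & Contopoulos, G. [2013] "Instabilities and stickiness in a 3D rotating galactic potential," *Int. J. Bifurcation and Chaos* **23**, 1330005.

Litvak-Hinenzon, A. & Rom-Kedar, V. [2002] "Parabolic resonances in 3 degree of freedom near-integrable Hamiltonian systems," *Physica D* **164**, 213–250.

Lochak, P. [1992] "Canonical perturbation theory via simultaneous approximation," *Russ. Math. Surv.* **47**(6), 57–133.

Moges, H. T., Katsanikas, M., Patsis, P. A., Hillebrand, M. & Skokos, Ch. [2024] "The evolution of the phase space structure along pitchfork and period-doubling bifurcations in a 3D galactic bar potential," arXiv:2403.01140.

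Neishtadt, A. I. [1984] "The separation of motions in systems with rapidly rotating phase," *J. Appl. Math. Mech.* **48**, 133–139.

Onken, F., Lange, S., Ketzmerick, R. & Bäcker, A. [2016] "Bifurcations of families of 1D-tori in 4D symplectic maps," *Chaos* **26**, 063124.

Patsis, P. A. & Zachilas, L. [1994] "Using color and rotation for visualizing four-dimensional Poincaré cross-sections," *Int. J. Bifurcation and Chaos* **4**, 1399–1424.

Pöschel, J. [1993] "Nekhoroshev estimates for quasi-convex Hamiltonian systems," *Math. Z.* **213**, 187–216.

Simó, C. [1994] "Averaging under fast quasiperiodic forcing," in *Hamiltonian Mechanics: Integrability and Chaotic Behavior* (Plenum, New York), pp. 13–34.

Zhang, J. & Zhang, K. [2017] "Improved stability for analytic quasi-convex nearly integrable systems and optimal speed of Arnold diffusion," arXiv:1701.06026.
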